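\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Open manifolds as branched covers]
{On open manifolds as branched covers of arbitrary manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hughes, Kjuchukova and Miller proved that every connected orientable open manifold of dimension $m=2$ or $3$ is a branched cover of $\R^m$, possibly of infinite degree. They asked whether this holds in all dimensions, and which open manifolds can replace $\R^m$. We answer both questions in the PL category: in every dimension $m\ge 2$, every connected $m$-manifold can serve as the base. More precisely, a map from an open $m$-manifold to an $m$-manifold is homotopic to a branched covering if and only if it respects the first Stiefel--Whitney classes. The branch set can be put in the codimension two skeleton of any given triangulation of the base. We also determine the manifolds that are covered by all connected open manifolds of their dimension, orientable or not.
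\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the representation of non-compact manifolds as branched covers. We work in the PL category. Manifolds have no boundary unless we say otherwise, and a connected manifold is \emph{open} if it is not compact. Triangulations are locally finite and compatible with the PL structure.

Let $M$ and $N$ be connected $m$-manifolds, $m\ge2$. A PL map $F:M\to N$ is a \emph{branched covering} if it is open, has discrete fibers, and satisfies the following two conditions (cf.\ Fox \cite{Fox}).
\begin{itemize}
\item[(i)] There is a closed subpolyhedron $B\subset N$ of dimension at most $m-2$ such that $F$ restricts to a covering map over $N\setminus B$.
\item[(ii)] Each point of $N$ has a connected open neighborhood $U$ such that $F$ maps every component of $F^{-1}(U)$ properly onto $U$.
\end{itemize}
We say that $F$ is \emph{branched over} $B$. The \emph{degree} of $F$ is the number of sheets of the covering in (i). It is finite or countably infinite.

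By a theorem of Alexander \cite{Alexander}, every closed orientable $m$-manifold is a branched cover of $S^m$. Hughes, Kjuchukova and Miller obtained the following counterpart for open manifolds.

\begin{thm}[\cite{HKM}]\label{thm_HKM}
Let $m=2$ or $3$. Every connected orientable open $m$-manifold is a branched cover of $\R^m$, of finite or countably infinite degree.
\end{thm}

Their coverings are moreover simple, and have finite degree when the manifold has finitely many ends. In dimension $4$, Piergallini and Zuddas \cite{PZ} represent an orientable open manifold $M$ as a branched cover of the complement in $S^4$ of a copy of the end space of $M$. There the base depends on $M$.

Following \cite{HKM}, we call $N$ a \emph{universal base} for open manifolds if every connected orientable open manifold of the same dimension is a branched cover of $N$. Two questions are raised in \cite[Questions 4.1 and 4.2]{HKM}. Is $\R^m$ a universal base for all $m$? Which open $m$-manifolds are universal bases?

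For closed manifolds the choice of a base is severely restricted. A branched covering between closed oriented manifolds is injective on rational cohomology, and the image of the fundamental group has finite index. For example, a closed $3$-manifold that is covered by all closed orientable $3$-manifolds must be spherical; see \cite{GGRR}. Edmonds \cite{Edmonds} proved that a $\pi_1$-surjective map of degree at least $3$ between closed oriented $3$-manifolds is homotopic to a branched covering.

We show that when the domain is open, the orientation character is the only obstruction, in every dimension and for every base. Write $w_1$ for the first Stiefel--Whitney class, and $K^{(j)}$ for the $j$-skeleton of a complex $K$.

\begin{theorem}\label{thm_main}
Let $m\ge2$, let $N$ be a connected $m$-manifold, and let $K$ be any triangulation of $N$. For a continuous map $f:M\to N$ from a connected open $m$-manifold, the following are equivalent.
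\begin{enumerate}
\item $f^*w_1(N)=w_1(M)$.
\item $f$ is homotopic to a branched covering.
\item $f$ is homotopic to a covering branched over $K^{(m-2)}$.
\end{enumerate}
\end{theorem}

The set $K^{(m-2)}$ depends neither on $M$ nor on $f$. Part (1) of the next statement answers the two questions above. Part (2) settles the corresponding problem without the orientability assumption.

\begin{corollary}\label{cor_base}
Let $N$ be a connected $m$-manifold, $m\ge2$.
\begin{enumerate}
\item Every connected orientable open $m$-manifold is a branched cover of $N$. In particular $\R^m$, and every other connected open $m$-manifold, is a universal base.
\item Every connected open $m$-manifold, orientable or not, is a branched cover of $N$ if and only if there is a map $h:\R P^{m-1}\to N$ with $h^*w_1(N)\ne0$.
\end{enumerate}
\end{corollary}

Smooth manifolds have PL structures, so these results apply to them as well.

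\begin{rem}\label{rem_degree}
Infinite degree cannot be avoided. A branched covering of finite degree $d$ is proper, and it induces a surjection of end spaces with at most $d$ points in each fiber. If $\R^m$ covers $N$ with finite degree, then $N$ has exactly one end. In that case no manifold with infinitely many ends covers $N$ with finite degree.
\end{rem}

To prove Theorem~\ref{thm_main} we cut $M$ into half-spaces, keep the map on their boundaries, and rebuild it in their interiors. The rebuilding is done by an extension theorem, whose statement uses two notions.
\medskip

\noindent
{\bf 1. Nondegenerate maps.}
A simplicial map is \emph{nondegenerate} if it is injective on each simplex. Equivalently, adjacent vertices have distinct images.
\medskip

\noindent
{\bf 2. Positive maps.}
Let $g$ be a nondegenerate simplicial map between oriented triangulated $n$-manifolds, possibly with boundary. An $n$-simplex of the domain is \emph{positive} if $g$ preserves orientation on it, and \emph{negative} otherwise. We call $g$ \emph{positive} if all $n$-simplices are positive. A positive map has no folds: two $n$-simplices with a common $(n-1)$-face are sent to opposite sides of the image of that face.

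\begin{theorem}\label{thm_collar}
Let $K$ be a triangulation of an oriented $m$-manifold, $m\ge2$. Let $\Sigma$ be a triangulated $(m-1)$-manifold, and suppose that $\Sigma\times[0,\infty)$ is oriented. Then every nondegenerate simplicial map $g:\Sigma=\Sigma\times\{0\}\to K$ extends to a positive simplicial map $\Sigma\times[0,\infty)\to K$, for some triangulation of $\Sigma\times[0,\infty)$ extending that of $\Sigma$.
\end{theorem}

Here $g$ may have folds, neither manifold has to be compact or connected, and $K$ is not subdivided.

Three known ideas enter the proofs. Replacing a negative simplex by the complement of its image in a sphere goes back to Alexander \cite{Alexander}. We apply it in the links of the vertices of $K$. The removal of degenerate simplices in Lemma~\ref{lem_nondeg} is the ``bad simplex'' argument from homological stability; compare \cite{HW} and \cite[Theorem~2.4]{GRW}. Lemma~\ref{lem_cut} is a form of Whitehead's observation that an open manifold has a spine of codimension one \cite{Whitehead}. We prove the versions that we need. Standard facts about PL balls and spheres can be found in \cite{RS}.

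\section{Proof of Theorem \ref{thm_collar}}

A subcomplex $A$ of a simplicial complex is \emph{full} if every simplex whose vertices all lie in $A$ belongs to $A$. We denote joins by $*$ and links by $\lk$. Suppose that a ball in a triangulated manifold is a subcomplex, and that we retriangulate it without changing its boundary. If the boundary is full in the new triangulation of the ball, then every new simplex has a new vertex. Hence the result is again a simplicial complex. We use this several times.

\begin{lem}\label{lem_nondeg}
Let $Y$ be an $n$-manifold or an $n$-ball, and let $P$ be a triangulated manifold with $\dim P\ge n$. Let $g:Y\to P$ be continuous. If $Y$ is a ball, suppose that $\partial Y$ is triangulated and that $g|_{\partial Y}$ is simplicial and nondegenerate. Then $g$ is homotopic rel $\partial Y$ to a nondegenerate simplicial map, for a triangulation of $Y$ that contains the given triangulation of $\partial Y$ as a full subcomplex.
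\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. By simplicial approximation, in Zeeman's relative form \cite{Zeeman} when $Y$ is a ball, we may assume that $g$ is simplicial. Take a derived subdivision of $Y$ relative to $\partial Y$, and send the new vertex of each subdivided simplex to the image of one of its old vertices. After this we may also assume that $\partial Y$ is full.

Call a simplex $\sigma$ \emph{bad} if each vertex of $\sigma$ has the same image as some other vertex of $\sigma$. The map $g$ is nondegenerate exactly when there is no bad simplex. Suppose that there is one, and let $p\ge1$ be the largest dimension of a bad simplex.

Let $\sigma$ be a bad $p$-simplex. It does not lie in $\partial Y$, so $\Lambda=\lk(\sigma)$ is an $(n-p-1)$-sphere, which is empty when $p=n$. By the maximality of $p$, no vertex of $\Lambda$ is sent into $g(\sigma)$, and no edge of $\Lambda$ is collapsed. Thus $g$ maps $\Lambda$ nondegenerately into the sphere $S=\lk(g(\sigma))$. Since $\dim g(\sigma)\le p-1$, we have
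\[
\dim S\ge n-p>\dim\Lambda .
\]
Hence $g|_\Lambda$ extends continuously to a map $D\to S$, where $D$ is an $(n-p)$-ball bounded by $\Lambda$. By the induction hypothesis we can take this extension to be simplicial and nondegenerate, with $\Lambda$ full in $D$.

The $n$-balls $\sigma*\Lambda$ and $\partial\sigma*D$ have the same boundary $\partial\sigma*\Lambda$. Replace the first by the second, and map $\partial\sigma*D$ to $P$ by the join of $g|_{\partial\sigma}$ and $D\to S$. The old and the new map both send this ball into the contractible complex $g(\sigma)*S$. They are therefore homotopic rel boundary. The triangulation of $\partial Y$ is unchanged and remains full. The map $D\to S$ is nondegenerate, and $S$ is disjoint from $g(\sigma)$. So every bad simplex of $\partial\sigma*D$ lies in $\partial\sigma$.

Two distinct bad $p$-simplices are never faces of one simplex, because together they would span a larger bad simplex. Their stars thus have disjoint interiors, and we can make the replacement at all bad $p$-simplices simultaneously. This lowers $p$. After at most $n$ such steps no bad simplex is left.
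\end{proof}

When the target is a sphere, negative simplices can be removed as well.

\begin{lem}\label{lem_fill}
Let $S$ be a triangulated oriented $n$-sphere, $n\ge1$, and let $D$ be an oriented $n$-ball with triangulated boundary. Every nondegenerate simplicial map $g:\partial D\to S$ extends to a positive simplicial map $D\to S$, for a triangulation of $D$ that contains the given triangulation of $\partial D$ as a full subcomplex.
\end{lem}

\begin{proof}
The map $g$ is null-homotopic. By Lemma~\ref{lem_nondeg} it extends to a nondegenerate simplicial map $g:D\to S$, with $\partial D$ full.

Let $\sigma$ be a negative $n$-simplex, and let $E_\sigma$ be the closure of $S\setminus g(\sigma)$. This is an $n$-ball, and its boundary $\partial g(\sigma)$ is full in it. The homeomorphism $g|_{\partial\sigma}$ extends to a PL homeomorphism $\sigma\to E_\sigma$. The balls $E_\sigma$ and $g(\sigma)$ induce opposite orientations on their common boundary, and $g|_\sigma$ reverses orientation. Hence $\sigma\to E_\sigma$ preserves orientation.

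Use this homeomorphism both to retriangulate $\sigma$ and to redefine $g$ on $\sigma$. Doing so for every negative simplex gives a positive map. Each new simplex has a new vertex in the interior of $D$, so $\partial D$ is still full.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_collar}]
We push $\Sigma$ upward across one vertex star after another. Choose a sequence $u_1,u_2,\dots$ of vertices of $K$ in which every vertex occurs infinitely often. We will construct PL functions
\[
0=\varphi_0\le\varphi_1\le\varphi_2\le\cdots
\]
on $\Sigma$, triangulations of the sets
\[
W_k=\{(x,t)\in\Sigma\times[0,\infty)\mid t\le\varphi_k(x)\},
\]
and nondegenerate simplicial maps $g_k:W_k\to K$, with the following properties.
\begin{enumerate}
\item[(a)] The graph $\Sigma_k$ of $\varphi_k$ is a subcomplex of $W_k$.
\item[(b)] For $k\ge1$, $W_{k-1}$ is a subcomplex of $W_k$, and $g_k$ extends $g_{k-1}$.
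\item[(c)] The map $g_k$ preserves orientation on every $m$-simplex of $W_k$.
\end{enumerate}
We begin with $W_0=\Sigma_0=\Sigma$ and $g_0=g$.

Suppose that stage $k-1$ has been constructed. Let $V_k$ be the set of vertices of $\Sigma_{k-1}$ that are sent to $u_k$. No two of them are adjacent, so their open stars in $\Sigma_{k-1}$ are disjoint. Let $\psi_k$ be the function on $\Sigma_{k-1}$ that is linear on simplices, equals $1$ on $V_k$, and vanishes at all other vertices. We view $\psi_k$ as a PL function on $\Sigma$ by vertical projection, and put $\varphi_k=\varphi_{k-1}+\psi_k$.

For $v\in V_k$, let $\Lambda_v$ be the link of $v$ in $\Sigma_{k-1}$, and let $v'$ be the point of $\Sigma_k$ above $v$. Let $C_v$ be the part of the region between $\Sigma_{k-1}$ and $\Sigma_k$ that lies above the star $v*\Lambda_v$. It is naturally PL homeomorphic to the join of $\Lambda_v$ with the segment $[v,v']$. In other words
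\[
C_v=v*D_v,\qquad\text{where } D_v=v'*\Lambda_v\subset\Sigma_k
\]
is an $(m-1)$-ball with boundary $\Lambda_v$. The set $W_k$ is the union of $W_{k-1}$ and the balls $C_v$, and $C_v\cap W_{k-1}=v*\Lambda_v$. Distinct balls $C_v$ meet only in $W_{k-1}$.

The map $g_{k-1}$ sends $\Lambda_v$ nondegenerately into the $(m-1)$-sphere $S=\lk(u_k)$. Orient $D_v$ and $S$ as the bases of the oriented cones $v*D_v$ and $u_k*S$. By Lemma~\ref{lem_fill} we can retriangulate $D_v$, with $\Lambda_v$ unchanged and full, so that $g_{k-1}|_{\Lambda_v}$ extends to a positive simplicial map $D_v\to S$. Taking cones gives a triangulation of $C_v$ and a positive simplicial map
\[
C_v=v*D_v\longrightarrow u_k*S\subset K .
\]
Both agree on $v*\Lambda_v$ with what is already defined. Every new simplex has a vertex in the interior of some $D_v$, so we obtain a triangulation of $W_k$. Properties (a)--(c) hold, and the induction is complete.

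Put $\varphi=\sup_k\varphi_k$, a function with values in $[0,\infty]$. We claim that
\[
\varphi(x)>\varphi_k(x)\quad\text{for all }x\in\Sigma\text{ and }k\ge0. \tag{$*$}
\]
Let $\rho$ be the simplex of $\Sigma_k$ that contains $(x,\varphi_k(x))$ in its interior. Let $l>k$ be the first index such that $u_l$ is a vertex of $g_k(\rho)$. Then $\rho$ is still a simplex of $\Sigma_{l-1}$, and one of its vertices belongs to $V_l$. Therefore $\psi_l(x)>0$, which proves $(*)$.

By $(*)$, the union of the sets $W_k$ is
\[
W=\{(x,t)\mid 0\le t<\varphi(x)\}.
\]
It is covered by the open subsets $\{t<\varphi_k(x)\}$ of $\Sigma\times[0,\infty)$, and the $k$th of these meets only simplices of $W_k$. Thus we have a locally finite triangulation of $W$. The maps $g_k$ combine to a positive simplicial map $W\to K$ that extends $g$.

It remains to identify $W$ with $\Sigma\times[0,\infty)$. The function $\varphi$ is positive and lower semicontinuous, so it has a positive lower bound on each closed vertex star of $\Sigma$. Assigning such a bound to each vertex and extending linearly gives a PL function $\theta$ with $0<\theta\le\varphi$. The PL functions
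\[
\theta_j=(1-2^{-j})\max(\theta,\varphi_j),\qquad j=0,1,2,\dots,
\]
start with $\theta_0=0$, increase strictly at every point, and converge to $\varphi$. The region between the graphs of $\theta_j$ and $\theta_{j+1}$ is PL homeomorphic to $\Sigma\times[j,j+1]$, by a map that is vertical projection on each of the two graphs. These maps fit together to a PL homeomorphism $W\to\Sigma\times[0,\infty)$. It is the identity on $\Sigma\times\{0\}$, and hence preserves orientation. The theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}

Let $M$ be a connected open $m$-manifold with a triangulation $T$. The \emph{dual graph} $G$ has one vertex for each $m$-simplex of $T$ and one edge for each $(m-1)$-simplex. It is connected, infinite and locally finite.

Let $\Phi\subset G$ be a forest that contains every vertex of $G$. For each component of $\Phi$, take disjoint copies of the corresponding $m$-simplices, and glue them along the $(m-1)$-faces dual to the edges of that component. We call the resulting complexes $R_i$ the \emph{pieces} of $\Phi$. There is a natural nondegenerate simplicial map
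\[
\pi:\bigsqcup_i R_i\longrightarrow M .
\]
It is proper and surjective, and is bijective on the set of $m$-simplices.

\begin{lem}\label{lem_cut}
The forest $\Phi$ can be chosen so that each piece $R_i$ is PL homeomorphic to the half-space $\R^{m-1}\times[0,\infty)$. The map $\pi$ identifies only points of the boundaries $\partial R_i$, and it glues the $(m-1)$-simplices of these boundaries in pairs.
\end{lem}

\begin{proof}
Choose finite sets $\emptyset=A_0\subset A_1\subset\cdots$ that exhaust the vertices of $G$, such that every component of $G\setminus A_j$ is infinite. This is possible because the complement of a finite set has only finitely many components, and the finite ones can be added to the set.

Let $a\in A_j\setminus A_{j-1}$. In $G\setminus A_{j-1}$, choose a shortest path from $a$ to the complement of $A_j$, and draw an arrow from $a$ along its first edge. Let $\Phi$ be the union of all these arrows. A path that follows the arrows never re-enters a set $A_j$ that it has left. While it stays in $A_j\setminus A_{j-1}$, its distance in $G\setminus A_{j-1}$ to the complement of $A_j$ decreases at each step. So every such path goes to infinity, and only finitely many vertices lead to a given vertex.

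Exactly one arrow leaves each vertex, and there is no directed cycle. Therefore $\Phi$ is a forest, and any two directed rays in the same component eventually coincide. It follows that each component consists of a ray with a finite tree attached at each of its vertices.

Let $R$ be the piece corresponding to such a component. The simplices of a finite subtree form an $m$-ball, since they can be added one at a time, each along a single boundary face. Let $\tau_1,\tau_2,\dots$ be the $(m-1)$-faces dual to the edges of the ray. The complex $R$ is locally finite, so after passing to a subsequence these faces are pairwise disjoint. They cut $R$ into $m$-balls $B_0,B_1,\dots$ with $B_{j-1}\cap B_j=\tau_j$ and no other intersections. By the disc theorem, an $m$-ball with two disjoint $(m-1)$-balls in its boundary is PL homeomorphic to $D^{m-1}\times[0,1]$, the two $(m-1)$-balls being the ends. Hence
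\[
R\cong D^{m-1}\times[0,\infty)\cong\R^{m-1}\times[0,\infty).
\]

Since the gluing is along a tree, all faces of $R$ of dimension at most $m-2$ lie in $\partial R$. The interior of $R$ consists of the open $m$-simplices and the open $(m-1)$-faces dual to edges of $\Phi$. Each of these is the only preimage of its image under $\pi$. Every other $(m-1)$-simplex of $T$ has exactly two preimages, and both lie in $\bigsqcup_i\partial R_i$.
\end{proof}

Each half-space $R_i$ strongly deformation retracts to its boundary, and $\pi$ is a closed quotient map. Consequently $M$ strongly deformation retracts to the $(m-1)$-dimensional subcomplex
\[
X=\bigcup_i\pi(\partial R_i).
\]

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Clearly (3) implies (2). Let $F$ be a covering branched over $B$. The polyhedron $F^{-1}(B)$ has dimension at most $m-2$, so every loop in $M$ can be homotoped off it. Outside $F^{-1}(B)$ the map $F$ is a local homeomorphism. Hence a loop reverses orientation exactly when its image does, that is, $F^*w_1(N)=w_1(M)$. Thus (2) implies (1).

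Now assume (1). By Lemma~\ref{lem_nondeg}, $f$ is homotopic to a nondegenerate simplicial map $g:T\to K$ for some triangulation $T$ of $M$. Let $R_i$, $\pi$ and $X$ be given by Lemma~\ref{lem_cut} for this triangulation.

Let $\widetilde M\to M$ and $\widetilde N\to N$ be the orientation double covers, which may be disconnected. They are canonically oriented, and their deck involutions reverse orientation. Let $\widetilde K$ be the lift of $K$. Condition (1) says that the pullback of $\widetilde N$ by $g$ is isomorphic to $\widetilde M$. So $g$ lifts to a simplicial map $\widetilde g:\widetilde M\to\widetilde N$ that commutes with the involutions.

Since $R_i$ is contractible, $\pi|_{R_i}$ lifts to a map $\widetilde\pi_i:R_i\to\widetilde M$. Orient $R_i$ by means of this lift. We have $R_i\cong\partial R_i\times[0,\infty)$ rel boundary, so Theorem~\ref{thm_collar} applies to the nondegenerate simplicial map
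\[
\widetilde g\circ\widetilde\pi_i|_{\partial R_i}:\partial R_i\longrightarrow\widetilde K .
\]
It gives a new triangulation of $R_i$, equal to the old one on $\partial R_i$, and a positive simplicial extension $R_i\to\widetilde K$. Let $F_i:R_i\to N$ be the projection of this extension. Then $F_i=g\circ\pi$ on $\partial R_i$. By Lemma~\ref{lem_cut}, the maps $F_i$ descend to a PL map
\[
F:M\longrightarrow N
\]
that agrees with $g$ on $X$. As $X$ is a deformation retract of $M$, the map $F$ is homotopic to $g$, and hence to $f$.

We check that $F$ is a covering branched over $K^{(m-2)}$. Call the images under $\pi$ of the simplices of the new triangulations \emph{cells}. The cells form a locally finite family, their interiors partition $M$, and $F$ maps each cell homeomorphically onto a simplex of $K$. Every $(m-1)$-cell is a face of exactly two $m$-cells.

The positive extensions, together with their conjugates by the involutions, define a lift $\widetilde F:\widetilde M\to\widetilde N$ of $F$. This lift is well defined, since the extensions agree with $\widetilde g$ over $X$. It preserves orientation on every lifted $m$-cell, because both involutions reverse orientation. Therefore:
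\begin{quote}
$(**)$ the two $m$-cells at an $(m-1)$-cell $e$ are mapped to the two different $m$-simplices of $K$ that contain $F(e)$.
\end{quote}

Let $\tau$ be a simplex of $K$, and let $U$ be its open star, the union of the interiors of the simplices that contain $\tau$. A cell whose image contains $\tau$ has exactly one face that maps onto $\tau$. So $F^{-1}(U)$ is the disjoint union of the open stars $U_e$ of the cells $e$ with $F(e)=\tau$. Each $U_e$ is open and connected, and has compact closure. Its frontier is mapped outside $U$, so $F:U_e\to U$ is proper.

Consider the set of images of the $m$-cells that contain $e$. It is non-empty. By $(**)$, it is closed under passing to an adjacent $m$-simplex across an $(m-1)$-face that contains $\tau$. Any two $m$-simplices containing $\tau$ are joined by a sequence of such passages, because $\lk(\tau)$ is a sphere. Hence this set consists of all $m$-simplices that contain $\tau$. It follows that $F(U_e)=U$. It also follows that $F$ maps each neighborhood of an interior point of $e$ onto a neighborhood of its image. Thus $F$ is open and satisfies (ii). Its fibers are discrete, since the family of cells is locally finite and $F$ is injective on each cell.

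Finally, if $\dim\tau\ge m-1$, then $F:U_e\to U$ is a homeomorphism, by $(**)$ in the case $\dim\tau=m-1$. The open stars of these simplices cover the connected set $N\setminus K^{(m-2)}$. Hence $F$ is a covering map over this set, and (3) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_base}]
If $M$ is orientable, then a constant map $M\to N$ satisfies condition (1) of Theorem~\ref{thm_main}. This proves (1).

For (2), let $\alpha$ be the non-zero element of $H^1(\R P^{m-1};\mathbb Z/2)$. Suppose that $h^*w_1(N)=\alpha$, and let $M$ be a connected open $m$-manifold. We have seen that $M$ is homotopy equivalent to a complex of dimension $m-1$. By cellular approximation, the map $M\to\R P^\infty$ that classifies $w_1(M)$ is homotopic to a map $c:M\to\R P^{m-1}$. Then
\[
(h\circ c)^*w_1(N)=c^*\alpha=w_1(M),
\]
and $h\circ c$ is homotopic to a branched covering by Theorem~\ref{thm_main}.

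Conversely, let $M_0$ be the total space of the real line bundle over $\R P^{m-1}$ whose first Stiefel--Whitney class is $(m+1)\alpha$. Since $w_1(\R P^{m-1})=m\alpha$, the class $w_1(M_0)$ restricts to $\alpha$ on the zero section. If $F:M_0\to N$ is a branched covering, then $F^*w_1(N)=w_1(M_0)$. The restriction of $F$ to the zero section is the required map $h$.
\end{proof}

The coverings constructed here are in general not simple, and their branch sets are not submanifolds. In these respects Theorem~\ref{thm_main} does not recover the finer conclusions of \cite{HKM} for $\R^2$ and $\R^3$. For $m=3$ our branch set is a graph, which suggests the following problem.

\begin{ques}
Does every connected $3$-manifold $N$ contain a properly embedded $1$-manifold $L$ such that every connected orientable open $3$-manifold is a cover of $N$ branched over $L$?
\end{ques}

\end{document}
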